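\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bk}{\mathbf k}
\newcommand{\bb}{\mathbf b}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\qp}{qp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spn}{span}
\newcommand{\algbox}[1]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}

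\title{A short proof of cubic Goldreich-Levin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the algorithmic $U^4$ inverse theorem of Kim, Li and Tidor, for every prime and with their bounds. Given query access to a bounded function on $\F_p^n$ with large $U^4$ norm, our algorithm finds a correlated cubic phase in time polynomial in $n$. The argument proves the inverse theorem along the way. It takes from the literature only the classical Goldreich-Levin algorithm, Chang's lemma, and the structure theorem for approximate homomorphisms in one variable.

The main step is to approximate a family of matrices by an affine family. We do this one column at a time, and a first-moment count shows that the errors made in the different columns span a space of bounded dimension. This count replaces the bilinear Bogolyubov argument, the bilinear Bohr sets and the extension theorem of the original proof.
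\end{abstract}

\maketitle

\section{Introduction}

The Goldreich-Levin algorithm \cite{GL89} locates the large Fourier coefficients of a function on $\F_p^n$ after reading only $\poly(n)$ of its values. It began as a tool in cryptography and is now also standard in learning theory \cite{KM93} and in coding theory, where it list decodes the Hadamard code. Higher-order Fourier analysis, which grew out of Gowers's work on Szemer\'edi's theorem \cite{G98}, puts polynomial phases in the place of linear ones, and one would like to locate these as well. Tulsiani and Wolf \cite{TW11} did so for quadratic phases, and Kim, Li and Tidor \cite{KLT22} for cubic phases. The cubic algorithm is long, because it follows the proof of the $U^4$ inverse theorem by Gowers and Mili\'cevi\'c \cite{GM17} stage by stage. In this paper we reach the same result by a much more direct route.

\subsection*{The algorithmic $U^4$ inverse theorem}

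Fix a prime $p$ and write $G=\F_p^n$, $e(t)=e^{2\pi it}$ and $\omega=e(1/p)$. For $f\colon G\to\C$ put $\partial_hf(x)=f(x+h)\overline{f(x)}$ and $\partial_{h_1,\dots,h_k}=\partial_{h_1}\cdots\partial_{h_k}$. The Gowers norms are given by
\[
\norm f_{U^k}^{2^k}=\E_{x,h_1,\dots,h_k}\partial_{h_1,\dots,h_k}f(x).
\]
For $P\colon G\to\R/\Z$ put $D_hP(x)=P(x+h)-P(x)$. We call $P$ a \emph{non-classical polynomial} of degree at most $k$ if $D_{h_1}\cdots D_{h_{k+1}}P$ always vanishes. It is \emph{classical} if $P=Q/p$ for an ordinary polynomial $Q\colon G\to\F_p$ of degree at most $k$, so that $e(P)=\omega^Q$. A \emph{cubic} has degree at most $3$.

Our main result is \cite[Theorem 1.1]{KLT22}. That theorem bounds the number of queries, and we bound the running time too.

\begin{theorem}[algorithmic $U^4$ inverse theorem]\label{thm:main}
For every prime $p$ there is a constant $C$ with the following property. Let $\ep,\delta\in(0,1)$ and $\eta^{-1}=\exp\exp(C\log^C(2/\ep))$. There is an algorithm which, given query access to a 1-bounded $f\colon\F_p^n\to\C$ with $\norm f_{U^4}\ge\ep$, runs in time $\poly(n,\eta^{-1},\log(2/\delta))$ and with probability at least $1-\delta$ outputs a cubic $P$ such that
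\[
\abs{\E_xf(x)e(-P(x))}>\eta.
\]
The cubic is classical if $p\ge3$, and may be non-classical if $p=2$.
\end{theorem}

\subsection*{Algorithmic decomposition results}

Iterating Theorem~\ref{thm:main} recovers the decomposition \cite[Theorem 1.3]{KLT22}.

\begin{theorem}[cubic Goldreich-Levin]\label{thm:decomp}
Let $\ep,\delta,\eta$ be as above, with a larger $C$. There is an algorithm which makes $\poly(n,\eta^{-1},\log(2/\delta))$ queries to any 1-bounded $f\colon\F_p^n\to\C$ and with probability at least $1-\delta$ outputs constants $c_i$ and cubics $P_i$, classical if $p\ge3$, such that
\[
f=c_1e(P_1)+\dots+c_re(P_r)+g,\qquad r\le\exp(\eta^{-2}),\qquad\norm g_{U^4}\le\ep.
\]
\end{theorem}

\subsection{Comparison to previous work}

The algorithm of \cite{KLT22} selects a set on which most second-order arrangements are respected, runs a bilinear Bogolyubov argument, passes to a high-rank bilinear Bohr set, corrects a function on that set, and extends it to $G^2$. Several other proofs of the non-algorithmic theorem have appeared since. Mili\'cevi\'c \cite{M24} obtained quasi-polynomial correlation using an abstract Balog-Szemer\'edi-Gowers theorem and bilinear varieties. Peluse \cite{P26} gave a shorter proof for $p\ge5$, with correlation $\exp(-\ep^{-O(1)})$, by way of a quadratic Bogolyubov lemma and an extension theorem for high-rank quadratic level sets. Green and Peluse \cite{GP26} obtained polynomial correlation by entropic and cohomological arguments.

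These three correlation bounds are all better than ours. If one counts only queries, each of them also gives an algorithm: sample $f$ and search through all $p^{\Theta(n^3)}$ cubics. Our gain is in simplicity. Section~\ref{sec:trilinear} does the work of the central part of those proofs, and it makes the search unnecessary.

Several of our ingredients are borrowed. Families of matrices that are additive up to low rank were studied by Kazhdan and Ziegler \cite{KZ18}, and they are the starting point of \cite{M24,GP26}. Our random test vector is a form of dependent random choice \cite{G98}, algebraic versions of which appear in \cite{GM17,M24}. The popular vectors of a random subspace also occur in \cite[Section 3]{GP26}, where they are treated by entropy methods. What we believe to be new is the column-by-column interpolation of Section~\ref{sec:trilinear} and the count that controls its error.

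Section~\ref{sec:cubic} follows the known symmetry arguments of \cite{GT08,Sam07,GM17}, and those of Tidor \cite{T22} for $p=2,3$. Results like Theorem~\ref{thm:fit} are known for $p=2$ \cite{TW11,BRTW14,CBADG26,ADGG26}, and a version for all $p$ is stated in \cite{KLT22}. We include a short proof, whose guess-and-filter step is in the spirit of stabilizer bootstrapping \cite{CGYZ25}.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:ideas} explains the main idea in a model case. Section~\ref{sec:tools} sets up the one-variable tools. In Section~\ref{sec:trilinear} we find a trilinear form that correlates with the third derivatives of $f$. In Section~\ref{sec:cubic} we integrate this form, in every characteristic, and prove Theorem~\ref{thm:main}. Section~\ref{sec:decomp} deduces Theorem~\ref{thm:decomp}.

\section{Ideas of proof}\label{sec:ideas}

This section is motivation only. If $\norm f_{U^4}$ is large, then for many $a$ the $U^3$ theory gives a matrix $M_a$ such that $M_ay$ is often a large frequency of $\partial_{a,y}f$. We want an affine map $\Phi$ from $G$ to matrices such that $M_a-\Phi(a)$ has bounded rank for many $a$. Since $\partial_{a,y}f=\partial_{y,a}f$, the same theory shows that for many $y$ the map $a\mapsto M_ay$ often agrees with an affine map. We take a basis of such vectors $y$ and use these affine maps as the columns of $\Phi$.

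\subsection{A model case}

Suppose that $\rank(M_a+M_b-M_{a+b})\le r$ for all $a,b$. Suppose also that there are a basis $y_1,\dots,y_n$ and linear maps $L_j$ such that, for each $j$, we have $M_ay_j=L_ja$ for two thirds of all $a$. Define $\Phi(a)y_j=L_ja$.

Fix any $a$ and $j$. For at least a third of all $b$, both $b$ and $a+b$ are points of agreement with $L_j$, and then
\[
(M_a-\Phi(a))y_j=(M_a+M_b-M_{a+b})y_j.
\]
So each column of $M_a-\Phi(a)$ lies, with probability at least $1/3$, in the image of the same random matrix of rank at most $r$. That image never contains more than $r$ linearly independent columns. Hence $\rank(M_a-\Phi(a))\le3r$, however large $n$ is.

\subsection{The general case}

Two changes are needed.
\begin{enumerate}
\item The agreement sets only have small positive density. Longer sums of their elements still cover a subspace of small codimension, but this subspace depends on $y$. We reach the missing directions through a few random \emph{anchors} $k_1,\dots,k_d$, shared by all the columns, and we adjust each column to be exact at the anchors it uses.
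\item We have no rank bound to start from. Instead we choose a random \emph{test vector} $y_0$ and work inside a set on which $a\mapsto M_ay_0$ is affine. Every matrix $N$ that arises in the count then satisfies $Ny_0=0$, and a fixed matrix does this with probability only $p^{-\rank N}$.
\end{enumerate}

\section{Algorithmic tools}\label{sec:tools}

\noindent\textbf{Notation and conventions.} Implied constants depend only on $p$. Densities are taken in $G$, and $\widehat g(\xi)=\E_xg(x)\omega^{-\xi\cdot x}$. For $\gamma\in(0,1]$ we write $\qp(\gamma)$ for a quantity $\exp(-C\log^C(2/\gamma))$, where $C$ may change from one occurrence to the next. Products and compositions of such quantities are bounded below by a quantity of the same form.

Sets and functions are given by oracles, and a query or an arithmetic operation costs one step. A routine with parameter $\gamma$ is \emph{efficient} if it takes $\poly(n)/\qp(\gamma)$ steps; we halt it if it overruns. It is \emph{reliable} if its error probability can be reduced to any $\delta'$ at the cost of a factor $\poly(\log(2/\delta'))$. For instance, Hoeffding's inequality lets us estimate bounded averages reliably.

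We often define a set or function by running a reliable routine on an input from $G$ or $G^2$. We then make the error probability a small multiple of $p^{-2n}$, draw the random bits once, and use the same bits for every input. By a union bound, with high probability the routine becomes a deterministic function that meets its guarantee on \emph{all} inputs. We assume this in the proofs, which costs at most a factor $2$ in each success probability. Routines are nested to bounded depth, so running times stay polynomial in $n$.

We quote three results.

\begin{theorem}[Goldreich-Levin \cite{GL89,KM93,AGS03}]\label{thm:GL}
Given a 1-bounded $g\colon G\to\C$ and a threshold $\tau>0$, one can reliably compute, in time $\poly(n,1/\tau)$, a list that contains every $\xi$ with $|\widehat g(\xi)|\ge\tau$ and no $\xi$ with $|\widehat g(\xi)|<\tau/2$.
\end{theorem}

\begin{theorem}[Chang \cite{C02}]\label{thm:chang}
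If $S\subset G$ has density $s>0$, then the $\xi$ with $|\widehat{\one_S}(\xi)|\ge s/8$ span a subspace of dimension $O(\log(2/s))$.
\end{theorem}

\begin{theorem}[Balog-Szemer\'edi-Gowers and Sanders \cite{G98,San12}; see {\cite[Theorem 31]{GM20}}]\label{thm:sanders}
Let $S\subset G$ and $\psi\colon S\to G$. Suppose that at least $\gamma|G|^3$ quadruples in $S^4$ satisfy $a_1+a_2=a_3+a_4$ and $\psi(a_1)+\psi(a_2)=\psi(a_3)+\psi(a_4)$. Then $\psi$ agrees with an affine map on a subset of $S$ of density at least $\qp(\gamma)$.
\end{theorem}

The next three lemmas are standard.

\begin{lemma}\label{lem:basis}
Given $Z\subset G$ of density at least $\zeta$, a reliable and efficient routine \texttt{basis}$(Z)$ finds a basis of $G$ whose first $s\ge n-\log_p(2/\zeta)$ elements lie in $Z$.
\end{lemma}

\begin{proof}
Sample points, keeping those that lie in $Z$ and outside the span of the points already kept. While this span has density below $\zeta/2$, each sample is kept with probability at least $\zeta/2$. Finally, extend the kept points to a basis.
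\end{proof}

\begin{lemma}\label{lem:bog}
Given $S\subset G$ of density at least $\sigma$, where $\sigma\le1/2$, put $m=\lceil\log_2(2/\sigma)\rceil$. One can reliably and efficiently find a subspace $V(S)$ of codimension $O(m)$ with the following properties.
\begin{enumerate}
\item[(a)] If $\xi\notin V(S)^\perp$, then $x\mapsto\xi\cdot x$ takes no value on more than $3/4$ of $S$.
\item[(b)] For every $h\in V(S)$, a proportion at least $\sigma^{2m}/2$ of the solutions in $G^{2m}$ of $\sum_{i=1}^m(b_i-b_i')=h$ lie in $S^{2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Estimate the density $s$ of $S$ and run Goldreich-Levin on $\one_S$ with a threshold in $[s/4,s/2]$. Let $V(S)$ be the annihilator of the list. Theorem~\ref{thm:chang} bounds its codimension. If $\xi\notin V(S)^\perp$, then $|\widehat{\one_S}(\xi)|<s/2$, which gives (a).

The proportion in (b) equals $\sum_\xi|\widehat{\one_S}(\xi)|^{2m}\omega^{\xi\cdot h}$. The terms with $\xi\in V(S)^\perp$ are non-negative and include $s^{2m}$. By Parseval's identity the others have total size at most $(s/2)^{2m-2}s\le s^{2m}/2$.
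\end{proof}

For a 1-bounded $g$, put $\mu_g(a,\xi)=|\widehat{\partial_ag}(\xi)|^2$. Thus $\sum_\xi\mu_g(a,\xi)\le1$ for every $a$. Part (b) below is due to Gowers \cite{G98}.

\begin{lemma}\label{lem:fourier}
Let $g\colon G\to\C$ be 1-bounded.
\begin{enumerate}
\item[(a)] For every matrix $M$, vector $\xi$ and subspace $U$, we have $\E_{a\in G}\,\mu_g(a,Ma+\xi)\le\E_{a\in U}\,\mu_g(a,Ma)$.
\item[(b)] If $\E_a\one_S(a)\mu_g(a,\psi(a))\ge\gamma$, then $\psi$ satisfies the hypothesis of Theorem~\ref{thm:sanders} with $\gamma^4$ in place of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the square and using $\partial_{a,c}=\partial_{c,a}$ gives
\begin{equation}\label{eq:dual}
\mu_g(a,\xi)=\E_{x,c}\,\partial_{a,c}g(x)\omega^{-\xi\cdot c}=\E_c\sum_\zeta\mu_g(c,\zeta)\omega^{\zeta\cdot a-\xi\cdot c}.
\end{equation}
Hence
\[
\E_{a\in U}\,\mu_g(a,Ma+\xi)=\E_c\,\omega^{-\xi\cdot c}\sum_{\zeta\in M^{\mathsf T}c+U^\perp}\mu_g(c,\zeta).
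\]
The inner sum is non-negative and is smallest when $U=G$, which proves (a).

For (b), let $F_c=\one_S\omega^{-c\cdot\psi}$. By \eqref{eq:dual} we have $\gamma\le\E_c\max_\zeta|\widehat{F_c}(\zeta)|$, so $\gamma^4\le\E_c\sum_\zeta|\widehat{F_c}(\zeta)|^4$. The last expression is $|G|^{-3}$ times the number of quadruples in question.
\end{proof}

We now make Theorem~\ref{thm:sanders} algorithmic. A reader who wants only the existence of the cubic can skip this proof.

\begin{theorem}\label{thm:fit}
Given $S\subset G$, $\psi\colon G\to G$ and $\gamma$, a reliable and efficient routine \texttt{fit}$(S,\psi,\gamma)$ either fails or returns an affine map that agrees with $\psi$ on a subset of $S$ of density at least $\qp(\gamma)$. It does not fail if $\E_a\one_S(a)\mu_g(a,\psi(a))\ge\gamma$ for some 1-bounded $g$.
\end{theorem}

Under the last hypothesis, Lemma~\ref{lem:fourier}(b) and Theorem~\ref{thm:sanders} give an affine map $L$ that agrees with $\psi$ on a set $B\subset S$ of density at least $\beta=\qp(\gamma)\le1/2$. For $X\subset S$ and $z\in G$, run Goldreich-Levin on $\one_X\omega^{z\cdot\psi}$ with threshold $\beta/2$. Let $\mathcal C(X,z)$ be the set of affine functions $G\to\F_p$ whose linear part is on the list. This set has size $O(\beta^{-2})$, and it contains $z\cdot L$ whenever
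\begin{equation}\label{eq:candidate}
\abs{\E_a\one_X(a)\omega^{z\cdot(\psi(a)-L(a))}}\ge\beta/2.
\end{equation}
Choose $r=O(\log(1/\beta))$ with $(3/4)^r\le\beta/20$.

\algbox{\texttt{fit}$(S,\psi,\gamma)$, one attempt:\\
\textbf{Input} a membership test for $S$, query access to $\psi$\\
\textbf{Output} an affine map $G\to G$
\begin{itemize}
\item Pick $z_1,\dots,z_r\in G$ and $\ell_i\in\mathcal C(S,z_i)$ uniformly, failing if one of these sets is empty. Let $S'=\{a\in S:z_i\cdot\psi(a)=\ell_i(a)\text{ for all }i\}$.
\item To test $z\in G$, estimate the density of $\{a\in S':z\cdot\psi(a)\ne\ell(a)\}$ to within $\beta/20$ for each $\ell\in\mathcal C(S',z)$. \emph{Accept} $z$ if some estimate is at most $3\beta/20$, and call that function $\ell_z$.
\item Run \texttt{basis} on the accepted set to get $u_1,\dots,u_n$. Define an affine map $L'$ by $u_j\cdot L'=\ell_{u_j}$ for $j\le s$ and $u_j\cdot L'=0$ for $j>s$.
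\item Pick $a_0\in G$ uniformly and return $L'+\psi(a_0)-L'(a_0)$.
\end{itemize}}

\begin{proof}
We show that an attempt achieves agreement $\beta^{O(1)}$ with probability $\beta^{O(r)}$. The theorem follows by repeating the attempt and checking each result by sampling.

Take $X=S$. The average inside \eqref{eq:candidate} has mean at least $\beta$ over $z$, so the set $Z$ of those $z$ that satisfy \eqref{eq:candidate} has density at least $\beta/2$. Call $a\in S$ \emph{exceptional} if $\psi(a)-L(a)\notin V(Z)^\perp$. If the $z_i$ are uniform in $Z$, then by Lemma~\ref{lem:bog}(a) an exceptional $a$ satisfies all the equations $z_i\cdot\psi(a)=z_i\cdot L(a)$ with probability at most $\beta/20$. By Markov's inequality, the following therefore holds with probability $\beta^{O(r)}$: every $z_i$ lies in $Z$, every $\ell_i$ equals $z_i\cdot L$, and the exceptional points of $S'$ have density at most $\beta/10$. Assume this, and note that $B\subset S'$.

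If $z\in V(Z)$, then $z\cdot\psi=z\cdot L$ at every non-exceptional point. So \eqref{eq:candidate} holds with $X=S'$, and $z$ is accepted. The accepted set thus has density $\beta^{O(1)}$, and $n-s=O(\log(1/\beta))$.

For any accepted $z$, the affine function $\ell_z-z\cdot L$ vanishes on at least $4/5$ of $B$. By Lemma~\ref{lem:bog}(a) it is constant on each coset of $V(B)$. Hence $\psi-L'$ takes at most $p^{\codim V(B)+n-s}=\beta^{-O(1)}$ values on $B$. One of these values is taken on a subset of $B$ of density $\beta^{O(1)}$, and $a_0$ lands in that subset with probability $\beta^{O(1)}$.
\end{proof}

\begin{corollary}\label{cor:matrix}
Given a 1-bounded $g$ and $\gamma$, a reliable and efficient routine \texttt{find-matrix}$(g,\gamma)$ either fails or returns a matrix $M$ with $\E_y\mu_g(y,My)\ge\qp(\gamma)$. It does not fail if $\norm g_{U^3}^8\ge\gamma$.
\end{corollary}

\begin{proof}
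Let $S$ be the set of $y$ for which Goldreich-Levin, run on $\partial_yg$ with threshold $\sqrt{\gamma/2}$, returns a non-empty list. Let $\psi(y)$ be the first entry of that list, or $0$ if there is none. Then $\mu_g(y,\psi(y))\ge\gamma/8$ on $S$. Run \texttt{fit}$(S,\psi,\gamma^2/16)$ and return the linear part of the result, which has the required property by Lemma~\ref{lem:fourier}(a) with $U=G$. Finally,
\[
\norm g_{U^3}^8=\E_y\sum_\xi\mu_g(y,\xi)^2\le\E_y\max_\xi\mu_g(y,\xi).
\]
So if $\norm g_{U^3}^8\ge\gamma$, then $S$ has density at least $\gamma/2$ and \texttt{fit} succeeds.
\end{proof}

\section{Finding a correlated trilinear form}\label{sec:trilinear}

For a $k$-linear form $T$ on $G$ and a subspace $U$, put
\[
\Lambda_U(f,T)=\E_{x\in G}\,\E_{h_1,\dots,h_k\in U}\,\partial_{h_1,\dots,h_k}f(x)\omega^{-T(h_1,\dots,h_k)},
\]
and write $\Lambda=\Lambda_G$. The next theorem is the main step of the paper.

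\begin{theorem}\label{thm:trilinear}
Given a 1-bounded $f$ with $\norm f_{U^4}\ge\ep$, the efficient routine \texttt{find-trilinear} outputs, with probability at least $\qp(\ep)$, a trilinear form $T$ with $\Lambda(f,T)\ge\exp(-1/\qp(\ep))$.
\end{theorem}

We first define the objects that the routine uses. Let $A_0$ be the set of $a$ for which \texttt{find-matrix}$(\partial_af,\ep^{16}/2)$ succeeds. Let $M_a$ be the matrix returned, and put $M_a=0$ for $a\notin A_0$. Since $\norm f_{U^4}^{16}=\E_a\norm{\partial_af}_{U^3}^8$, there is $\gamma=\qp(\ep)$ such that $A_0$ has density at least $\gamma$ and
\begin{equation}\label{eq:Ma}
\E_y\,\mu_{\partial_af}(y,M_ay)\ge\gamma\qquad\text{for all }a\in A_0.
\end{equation}
Put $\psi_y(a)=M_ay$. Since $\mu_{\partial_af}(y,\xi)=\mu_{\partial_yf}(a,\xi)$, every $X\subset A_0$ of density at least $\alpha$ satisfies
\[
\E_y\,\E_a\one_X(a)\mu_{\partial_yf}(a,\psi_y(a))\ge\alpha\gamma.
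\]
So \texttt{fit}$(X,\psi_y,\alpha\gamma/2)$ succeeds for a proportion at least $\alpha\gamma/2$ of all $y$. We use this twice.
\begin{itemize}
\item Take $X=A_0$. Call $y_0$ \emph{good} if the call for $\psi_{y_0}$ succeeds, and let $A\subset A_0$ be the set on which $\psi_{y_0}$ agrees with the affine map returned.
\item For a good $y_0$, take $X=A$. Let $Y$ be the set of $y$ for which the call succeeds. For $y\in Y$, let $L_y$ be the affine map returned and put $S_y=\{a\in A:M_ay=L_y(a)\}$.
\end{itemize}
The objects $A,Y,L_y,S_y$ depend on $y_0$, but the matrices $M_a$ do not. There is $\sigma=\qp(\ep)\le1/2$ such that the set of good $y_0$ and all the sets $A,Y,S_y$ have density at least $\sigma$. Let $m=\lceil\log_2(2/\sigma)\rceil$, $V=V(A)$ and $V_y=V(S_y)$. Let $D=O(m)$ bound the codimensions of these subspaces, and choose $d=O(m)$ with $p^D(3/4)^{d-1}\le1/8$.

\algbox{\texttt{find-trilinear}$(f,\ep)$:\\
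\textbf{Input} query access to $f$\\
\textbf{Output} the coefficients of a trilinear form $T$
\begin{itemize}
\item Pick $y_0$ and $k_1,\dots,k_d$ uniformly from $G$. Fail unless $y_0$ is good and every $k_i$ lies in $A$.
\item Call $y\in Y$ \emph{usable} if $V\subset V_y+\spn\{k_i-k_1:2\le i\le d\}$.
\item For a usable $y$, choose a maximal $I_y\subset\{2,\dots,d\}$ such that the vectors $k_i-k_1$ with $i\in I_y$ are linearly independent modulo $V_y$. Let $\widetilde L_y$ be an affine map whose linear part agrees with that of $L_y$ on $V_y$, and which satisfies $\widetilde L_y(k_i)=M_{k_i}y$ for $i\in I_y\cup\{1\}$.
\item Run \texttt{basis} on the usable set to get $y_1,\dots,y_n$. Define an affine map $\Phi$ from $G$ to matrices by $\Phi(a)y_j=\widetilde L_{y_j}(a)$ for $j\le s$ and $\Phi(a)y_j=0$ for $j>s$.
\item Return $T(a,y,c)=c\cdot(\Phi(a)-\Phi(0))y$.
\end{itemize}}

The map $\widetilde L_y$ exists by the independence condition, and the routine is efficient.

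To analyze it, let $a\in G$ and $\bk=(k_1,\dots,k_d)\in G^d$, and let $t\in\F_p^d$ satisfy $\sum_it_i=1$. A \emph{route of type $t$} is a tuple $\bb=(b_1,b_1',\dots,b_m,b_m')\in G^{2m}$ with
\begin{equation}\label{eq:route}
a=\sum_{i=1}^dt_ik_i+\sum_{i=1}^m(b_i-b_i').
\end{equation}
Its \emph{defect} is the matrix
\[
N_{t,\bb}=M_a-\sum_{i=1}^dt_iM_{k_i}-\sum_{i=1}^m(M_{b_i}-M_{b_i'}).
\]
With $\bb$ uniform among the routes of type $t$, define
\[
w(y_0,\bk,a)=\sum_t\E_\bb\,\one[N_{t,\bb}\,y_0=0]\,\rank N_{t,\bb}.
\]
A defect $N$ does not depend on $y_0$, and $\E_{y_0}\one[Ny_0=0]\rank N=p^{-\rank N}\rank N\le1$. Hence
\begin{equation}\label{eq:w}
\E_{y_0\in G}\,w(y_0,\bk,a)\le p^d\qquad\text{for all }\bk\text{ and }a.
\end{equation}

\begin{claim}\label{claim:rank}
Suppose that $y_0$ is good, $\bk\in A^d$ and $a\in A\cap(k_1+V)$. Then
\[
\rank(M_a-\Phi(a))\le n-s+2\sigma^{-2m}\,w(y_0,\bk,a).
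\]
\end{claim}

\begin{proof}
Fix $j\le s$, and write $y=y_j$ and $v_j=(M_a-\Phi(a))y$. As $y$ is usable, we can write $a=\sum_it_ik_i+h$, where $h\in V_y$, $\sum_it_i=1$, and $t$ is supported on $I_y\cup\{1\}$. The definition of $\widetilde L_y$ gives
\[
\Phi(a)y=\sum_it_iM_{k_i}y+L_y(h)-L_y(0).
\]
By Lemma~\ref{lem:bog}(b), a proportion at least $\sigma^{2m}/2$ of the routes of type $t$ lie in $S_y^{2m}$. For any such route we have $\sum_i(M_{b_i}-M_{b_i'})y=L_y(h)-L_y(0)$, and so $N_{t,\bb}\,y=v_j$. Moreover every point in \eqref{eq:route} then lies in $A$, where $\psi_{y_0}$ agrees with an affine map, and so $N_{t,\bb}\,y_0=0$. Therefore
\[
\sum_t\E_\bb\,\one[N_{t,\bb}\,y_0=0]\,\one[v_j\in\operatorname{im}N_{t,\bb}]\ge\sigma^{2m}/2.
\]
Sum this over a set $J$ of indices for which $(v_j)_{j\in J}$ is a basis of $\spn\{v_1,\dots,v_s\}$. The image of a matrix $N$ contains at most $\rank N$ of these vectors, so $|J|\sigma^{2m}/2\le w(y_0,\bk,a)$. Finally, $\rank(M_a-\Phi(a))\le|J|+n-s$.
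\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trilinear}]
Fix a good $y_0$ and condition on $\bk\in A^d$, so that the $k_i$ are independent and uniform in $A$. If $y\in Y$ is not usable, then some $\xi\in V_y^\perp\setminus V^\perp$ has $\xi\cdot k_1=\dots=\xi\cdot k_d$. By Lemma~\ref{lem:bog}(a), this has probability at most $p^D(3/4)^{d-1}\le1/8$. So with probability at least $3/4$, at least half of $Y$ is usable. Also, the cosets of $V$ in which $A$ has relative density below $\sigma/4$ contain at most a quarter of $A$. So with probability at least $3/4$, the set $A\cap(k_1+V)$ has density at least $\theta=\sigma p^{-D}/4$.

Now remove the conditioning. With probability at least $\kappa=\sigma^{d+1}/2$, the vector $y_0$ is good, $\bk\in A^d$, and both of these events occur. By \eqref{eq:w} and Markov's inequality, the probability that $\E_aw(y_0,\bk,a)>2p^d/\kappa$ is at most $\kappa/2$. So with probability at least $\kappa/2$, all of the above holds and also $\E_aw(y_0,\bk,a)\le2p^d/\kappa$.

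In that case $n-s\le\log_p(4/\sigma)$. By Markov's inequality again, the points $a\in A\cap(k_1+V)$ with $w(y_0,\bk,a)\le4p^d/(\kappa\theta)$ form a set of density at least $\theta/2$. For each such $a$, Claim~\ref{claim:rank} gives
\[
\rank(M_a-\Phi(a))\le R:=\log_p(4/\sigma)+\frac{8p^d}{\kappa\theta\sigma^{2m}}.
\]
Since $m,d,D=O(\log(2/\sigma))$, we have $\kappa,\theta\ge\qp(\ep)$ and $R\le1/\qp(\ep)$.

For such an $a$, let $U=\ker(M_a-\Phi(a))$. Non-negativity, Lemma~\ref{lem:fourier}(a) and \eqref{eq:Ma} give
\[
\E_{y\in G}\,\mu_{\partial_af}(y,\Phi(a)y)\ge p^{-R}\,\E_{y\in U}\,\mu_{\partial_af}(y,M_ay)\ge p^{-R}\gamma.
\]
Average over $a$. Then, for each fixed $y$, use Lemma~\ref{lem:fourier}(a) to drop the constant term of $a\mapsto\Phi(a)y$. By the first equality in \eqref{eq:dual}, we obtain
\[
\Lambda(f,T)=\E_{y,a}\,\mu_{\partial_yf}\big(a,(\Phi(a)-\Phi(0))y\big)\ge\E_{y,a}\,\mu_{\partial_yf}(a,\Phi(a)y)\ge\tfrac12\theta\gamma p^{-R}.\qedhere
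\]
\end{proof}

\section{Finding correlated cubic phases}\label{sec:cubic}

It remains to turn a multilinear form into a polynomial. We treat degrees $2$ and $3$ together.

\begin{theorem}\label{thm:integrate}
Let $k\in\{2,3\}$ and let $f$ be 1-bounded. Given $\gamma$ and a $k$-linear form $T$ with $\Lambda(f,T)\ge\gamma$, a reliable and efficient routine \texttt{integrate} finds a polynomial $P$ of degree at most $k$ with $\norm{fe(-P)}_{U^k}\ge\qp(\gamma)$. It is classical if $p\ge3$, and takes values in $\frac18\Z/\Z$ if $p=2$.
\end{theorem}

\subsection{Symmetrization}

The first lemma is the usual symmetry argument \cite{GT08,Sam07}. We write $B^{\mathsf T}(a,b)=B(b,a)$.

\begin{lemma}\label{lem:sym}
Let $B$ be a bilinear form on a subspace $U$, and let $g_1,g_2,g_3$ be 1-bounded. Then
\[
\abs{\E_{a,b\in U}\,g_1(a)g_2(b)g_3(a+b)\omega^{-B(a,b)}}^4\le p^{-\rank(B-B^{\mathsf T})}.
\]
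\end{lemma}

\begin{proof}
Call the average $\lambda$. Cauchy-Schwarz in the variable $u=a+b$ gives
\[
|\lambda|^2\le\E_{u,a,a'}\,g_1(a)\overline{g_1(a')}g_2(u-a)\overline{g_2(u-a')}\omega^{B(a',u-a')-B(a,u-a)}.
\]
Substitute $u=a+a'+v$ and fix the best $v$. This gives $|\lambda|^2\le|\E_{a,a'}g_4(a)g_5(a')\omega^{B(a',a)-B(a,a')}|$ for some 1-bounded $g_4,g_5$. By Cauchy-Schwarz in $a'$, the square of the right side is at most the probability that the difference of two random points of $U$ lies in the kernel of $B-B^{\mathsf T}$.
\end{proof}

The second is a weak, algorithmic form of the relation between analytic rank and slice rank. Its strategy goes back to \cite{HS10}; see \cite{L24} for a linear bound.

\begin{lemma}\label{lem:vanish}
Given a trilinear form $H$ with $\E_ap^{-\rank H(a,\cdot,\cdot)}\ge\beta$, one can reliably and efficiently find a subspace $U$ of codimension $O(\log^4(2/\beta))$ such that $H$ vanishes on $U^3$.
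\end{lemma}

\begin{proof}
The set $X=\{a:\rank H(a,\cdot,\cdot)\le\log_p(2/\beta)\}$ has density at least $\beta/2$. Put $U_0=V(X)$. By Lemma~\ref{lem:bog}(b) and subadditivity of rank, there is $r=O(\log^2(2/\beta))$ such that $\rank H(h,\cdot,\cdot)\le r$ for all $h\in U_0$. As long as $H$ does not vanish on $U_{l-1}^3$, choose $h_l,y_l,z_l$ from a basis of $U_{l-1}$ with $H(h_l,y_l,z_l)\ne0$, and put
\[
U_l=\{u\in U_{l-1}:H(h_l,u,\cdot)=0\text{ and }H(h_l,\cdot,u)=0\}.
\]
Each step raises the codimension by at most $2r$, so it suffices to show that there are at most $r$ steps.

Suppose that $s$ steps are taken, and let $Q_l(h)$ be the matrix $(H(h,y_i,z_j))_{l\le i,j\le s}$. The only non-zero entry of $Q_l(h_l)$ is the top left one. So if $Q_{l+1}(h)$ is invertible, then $Q_l(h)$ and $Q_l(h+h_l)$ have different determinants, and one of them is invertible. Downward induction, starting from $Q_s(h_s)$, gives $h\in U_0$ with $Q_1(h)$ invertible. Thus $s\le r$.
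\end{proof}

\subsection{Integration in all characteristics}

Given a basis $u_1,\dots,u_n$ of $G$, write $x_1,\dots,x_n$ for the coordinates of $x$. When $p=2$, write $|x_i|\in\{0,1\}$ for the integer representing $x_i$. The monomials that we use for $p=2$ are those of \cite{TZ12}.

\algbox{\texttt{integrate}$(T,\gamma)$:\\
\textbf{Input} the coefficients of a $k$-linear form $T$, where $k\in\{2,3\}$\\
\textbf{Output} a polynomial $P$ of degree at most $k$
\begin{itemize}
\item If $k=2$, let $U=\ker(T-T^{\mathsf T})$. If $k=3$, apply Lemma~\ref{lem:vanish} with $\beta=\gamma^4$ to the forms $T(a,b,c)-T(a,c,b)$ and $T(b,c,a)-T(c,b,a)$, and let $U$ be the intersection of the two subspaces.
\item If $k=3$ and $p=3$, replace $U$ by $\{a\in U:T(a,a,a)=0\}$. If $k=3$ and $p=2$, replace $U$ by the kernel of the form $T(a,a,b)-T(a,b,b)$ on $U$.
\item Extend a basis $u_1,\dots,u_q$ of $U$ to a basis of $G$, and put $T_{i_1\dots i_k}=T(u_{i_1},\dots,u_{i_k})$. All indices below are at most $q$.
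\item If $p\ge3$, return $Q/p$, where
\[
Q=\sum_{i_1\le\dots\le i_k}\frac{T_{i_1\dots i_k}}{\prod_j\#\{l:i_l=j\}!}\,x_{i_1}\cdots x_{i_k}
\]
and the terms $x_i^3$ are omitted when $p=3$.
\item If $p=2$, let $T_J\in\{0,1\}$ be the value of $T_{i_1\dots i_k}$ when $\{i_1,\dots,i_k\}=J$, and return
\[
\sum_{1\le|J|\le k}\frac{T_J}{2^{k+1-|J|}}\prod_{j\in J}|x_j|\pmod1.
\]
\end{itemize}}

\begin{proof}[Proof of Theorem~\ref{thm:integrate}]
For any $g$, $\xi$ and subspace $U$ we have
\[
\E_{x\in G,\,h\in U}\,\partial_hg(x)\omega^{-\xi\cdot h}=\sum_{\zeta\in\xi+U^\perp}|\widehat g(\zeta)|^2,
\]
and this is smallest when $U=G$. Restricting the variables $h_i$ to $U$ one at a time therefore gives
\begin{equation}\label{eq:mono}
\Lambda_U(f,T)\ge\Lambda(f,T)\ge\gamma\qquad\text{for every subspace }U.
\end{equation}

We first show that $U$ has codimension $O(\log^4(2/\gamma))$. If $k=2$, fixing $x$ and applying Lemma~\ref{lem:sym} gives $\gamma^4\le p^{-\rank(T-T^{\mathsf T})}$. If $k=3$, apply the same reasoning to $\partial_af$ with the form $T(a,\cdot,\cdot)$ or $T(\cdot,\cdot,a)$, and average over $a$ using H\"older's inequality. This verifies the hypothesis of Lemma~\ref{lem:vanish} for both forms. In either case $T$ is symmetric on $U$ after the first step.

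If $k=3$ and $p=3$, symmetry makes $a\mapsto T(a,a,a)$ linear on $U$, so the second step costs at most one dimension.

If $k=3$ and $p=2$, we follow \cite{T22}. In \eqref{eq:mono}, substitute $(h_1,h_2,h_3)=(a,b,a+v)$ and fix the best $x$ and $v$. Since $2a=0$, each of the eight factors of $\partial_{a,b,a+v}f(x)$ depends only on $a$, only on $b$, or only on $a+b$. The exponent $B(a,b)=T(a,a,b)+T(a,b,v)$ is bilinear on $U$, by symmetry and because $p=2$. Lemma~\ref{lem:sym} now shows that $B(a,b)-B(b,a)=T(a,a,b)-T(a,b,b)$ has rank at most $4\log_2(1/\gamma)$. So the second step costs at most this many dimensions, and it makes $T_J$ well defined.

Next we check that $P$ has degree at most $k$ and that
\begin{equation}\label{eq:dP}
D_{h_1}\cdots D_{h_k}P=T(h_1,\dots,h_k)/p\pmod1\qquad\text{for }h_1,\dots,h_k\in U.
\end{equation}
Because $D_{h+h'}=D_h+D_{h'}+D_hD_{h'}$, it suffices to check both statements for derivatives along basis vectors. For $p\ge3$ they follow from $D_{u_j}^lx_j^l=l!$, together with $T_{iii}=0$ when $p=3$. For $p=2$ we have $D_{u_j}^l|x_j|=(-2)^{l-1}(1-2|x_j|)$ for $l\ge1$. Apply $r$ derivatives, whose indices form the set $J'$, to $2^{|J|-k-1}\prod_{j\in J}|x_j|$. The result is $0$ unless $J'\subset J$, in which case it is
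\[
\pm2^{\,r-k-1+|J\setminus J'|}\prod_{j\in J\setminus J'}|x_j|.
\]
For $r=k+1$ this is an integer. For $r=k$ it is $\pm1/2$ if $J'=J$ and an integer otherwise. This proves both statements.

Finally, put $g=fe(-P)$. By \eqref{eq:mono} and \eqref{eq:dP} we have $\Lambda_U(g,0)\ge\gamma$. Splitting the average over $x$ into cosets gives a coset $W$ of $U$ with
\[
\norm{g\one_W}_{U^k}^{2^k}\ge p^{-(k+1)\codim U}\gamma\ge\qp(\gamma).
\]
The function $\one_W$ is an average of affine phases, and multiplying by an affine phase preserves the $U^k$ norm. The triangle inequality thus gives $\norm g_{U^k}\ge\norm{g\one_W}_{U^k}$.
\end{proof}

\subsection{Putting everything together}

\algbox{\texttt{find-cubic}$(f,\ep)$, one attempt:\\
\textbf{Input} query access to $f$\\
\textbf{Output} a cubic $P$
\begin{itemize}
\item Run \texttt{find-trilinear} on $f$, and \texttt{integrate} the result to get $P_3$. Put $g=fe(-P_3)$.
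\item Run \texttt{find-matrix} on $g$ to get $M$, and \texttt{integrate} the form $B(y,c)=c\cdot My$ to get $P_2$.
\item Run Goldreich-Levin on $ge(-P_2)$, take any $\xi$ from the list, and return $P_3+P_2+(\xi\cdot x)/p$.
\end{itemize}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each call takes as its parameter the lower bound supplied by the previous one. By Theorem~\ref{thm:trilinear}, with probability at least $\qp(\ep)$ the trilinear form satisfies $\Lambda(f,T)\ge\gamma$, where $\gamma=\exp(-1/\qp(\ep))$. Theorem~\ref{thm:integrate} then gives $\norm g_{U^3}\ge\qp(\gamma)$. Corollary~\ref{cor:matrix} gives $\Lambda(g,B)=\E_y\mu_g(y,My)\ge\qp(\gamma)$. Theorem~\ref{thm:integrate} now gives $\norm{ge(-P_2)}_{U^2}\ge\qp(\gamma)$. A 1-bounded function has a Fourier coefficient at least as large as the square of its $U^2$ norm, so the cubic returned has correlation at least $\qp(\gamma)$ with $f$. It is classical if $p\ge3$.

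The quantity $\qp(\gamma)$ is again bounded below by one of the form $\exp(-1/\qp(\ep))$. So if $C$ is large enough, an attempt takes time $\poly(n)/\eta$ and, with probability at least $\eta$, achieves correlation at least $3\eta$. Make $O(\eta^{-1}\log(2/\delta))$ independent attempts and estimate each correlation to within $\eta/2$. Output a cubic whose estimate is at least $2\eta$, and report failure if there is none. With probability at least $1-\delta$, some attempt succeeds and all the estimates are accurate.
\end{proof}

\section{Arithmetic decomposition theorem}\label{sec:decomp}

We use the truncated greedy iteration of \cite{TTV09,TW11} and then, as in \cite{KLT22}, expand the result into cubic phases.

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Let $\eta_0$ be the correlation that Theorem~\ref{thm:main} gives for $\ep/2$, and let $\Pi$ be the nearest-point projection from $\C$ onto the unit disc. Start with $F=0$. In each round, run the algorithm of Theorem~\ref{thm:main} on $(f-F)/2$. We allow the round an error probability of $\delta/(1+\eta_0^{-2})$.

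If the algorithm reports failure, then $\norm{f-F}_{U^4}<\ep$ and we stop. Otherwise its final check shows that the output $P$ satisfies $|\E(f-F)e(-P)|>2\eta_0$. By sampling, find $\lambda$ with $|\lambda|=1$ and $\operatorname{Re}\E(f-F)\overline{\lambda e(P)}\ge\eta_0$. Replace $F$ by $\Pi(F+\eta_0\lambda e(P))$. Since $\Pi$ is a contraction that fixes the values of $f$, this lowers $\E|f-F|^2$ by at least $\eta_0^2$. There are therefore $s\le\eta_0^{-2}$ updates.

The final $F$ is an explicit function of $s$ cubics with values in $\frac1q\Z/\Z$, where $q=8$ if $p=2$ and $q=p$ otherwise. Fourier expansion on $(\frac1q\Z/\Z)^s$ writes $F$ as a linear combination of $q^s$ cubic phases. Take $g=f-F$ and $\eta\le\eta_0/q$.
\end{proof}

\end{document}
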